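\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,vscale=0.75,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fV}{\mathfrak V}
\newcommand{\hZ}{\widehat Z}
\newcommand{\pZ}{\widehat Z\smallsetminus Z}
\newcommand{\Coh}{\mathrm{Coh}^-}
\newcommand{\QCoh}{\mathrm{QCoh}}
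\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Formal glueing over Verdier quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hennion, Porta and Vezzosi glue almost perfect modules on an Artin stack $X$ from an open substack and the formal neighbourhood of its complement $Z$, over a category defined by sheafification. We prove that this category is a plain Verdier quotient, so that the glueing square is both a pullback and a pushout. They had shown this for schemes of finite type and did not expect it for stacks. Our result holds for all quasi-compact quasi-separated derived Artin $n$-stacks, with no base field, no noetherian hypothesis and no condition on stabilizers. In this form, formal glueing and flag decomposition extend to subsets $Z$ that are not closed. In particular, a stack of finite type decomposes into its completions at all points. We also prove a version for perfect modules, and give examples showing where the results stop.
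\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed substack $Z$ cuts a stack $X$ into two pieces, the open complement $U$ and the formal neighbourhood $\hZ$. They have no point in common. So the first task in recovering a sheaf from its two restrictions is to say where these should be compared. For almost perfect modules, Hennion, Porta and Vezzosi \cite{HPV} use the category
\begin{equation}\label{eq:punctured}
\Coh(\pZ):=\lim_{\Spec A\to X}\Coh(\Spec \widehat A\smallsetminus Z).
\end{equation}
For $X$ locally of finite type over a field, they prove that $\Coh(X)$ is the fibre product of $\Coh(U)$ and $\Coh(\hZ)$ over it. They also treat perfect modules, $G$-bundles and flags of closed substacks.

An object of \eqref{eq:punctured} is a system of local data, with no evident relation to a global object on $\hZ$. When $X$ is a scheme of finite type, \cite[Theorem 3]{HPV} identifies \eqref{eq:punctured} with a Verdier quotient of $\Coh(\hZ)$. Its authors state in \cite[\S7]{HPV} that they do not expect this for Artin stacks. We show that it does hold, and that the resulting glueing formula no longer needs $Z$ to be closed.

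Let $X$ be a quasi-separated derived Artin stack, possibly higher. We use three definitions.
\begin{itemize}
\item $X$ is \emph{exhaustible} if it has a well-ordered cover by quasi-compact opens $V_i$ such that each $V_i\cap\bigcup_{j<i}V_j$ is quasi-compact. This holds if $X$ is quasi-compact, and also if it is locally noetherian.
\item A subset $Z\subset|X|$ is \emph{Thomason} if it is a union of closed subsets whose complementary open immersions are quasi-compact. We write $\hZ$ and $U$ for the subfunctors of $X$ formed by the maps with image in $Z$ and in $|X|\smallsetminus Z$.
\item Such a $Z$ is \emph{bounded} if, for each $\Spec A\to X$, the local cohomology $\mathrm H^i_Z(A)$ vanishes for $i\gg0$. This is automatic if $Z$ is closed, or if $X$ is locally of finite type over a field.
\end{itemize}

\begin{thmintro}[see Theorems \ref{thm:global} and \ref{thm:glue}]\label{A}
Let $X$ be a quasi-separated exhaustible derived Artin stack and $Z$ a bounded Thomason subset. Let $\cK\subset\Coh(X)$ consist of the modules vanishing on $U$.
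\begin{enumerate}
\item Restriction embeds $\cK$ in $\Coh(\hZ)$ as a thick tensor ideal, and $\Coh(X)/\cK\simeq\Coh(U)$. There is a symmetric monoidal equivalence
\[ \Coh(X)\simeq\Coh(U)\times_{\Coh(\hZ)/\cK}\Coh(\hZ), \]
and this square is also a pushout of stable $\infty$-categories.
\item If $Z$ is closed, then $\Coh(\hZ)/\cK\simeq\Coh(\pZ)$.
\end{enumerate}
\end{thmintro}

The quotients here are neither sheafified nor idempotent completed. Versions for perfect modules and $G$-bundles follow (Corollaries \ref{cor:amplitude} and \ref{cor:bun}). Iteration gives a decomposition along flags.

\begin{thmintro}[see Corollary \ref{cor:flag}]\label{B}
Let $X$ be as above, and let $|X|=Z_0\supset\dots\supset Z_n\supset Z_{n+1}=\emptyset$ be bounded Thomason subsets. Let $\fV_i\subset X$ be the subfunctor of maps with image in $Z_i\smallsetminus Z_{i+1}$. Then
\[ \Coh(X)\simeq\Big(\cdots\big(\Coh(\fV_0)\times_{\cQ_1}\Coh(\fV_1)\big)\times_{\cQ_2}\cdots\Big)\times_{\cQ_n}\Coh(\fV_n), \]
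where $\cQ_i$ is the quotient of $\Coh(\fV_i)$ by the objects of $\Coh(X\smallsetminus Z_{i+1})$ supported on $Z_i$.
\end{thmintro}

For the filtration by codimension this is an adelic decomposition for Artin stacks (Corollary \ref{cor:adelic}). The analogue of Theorem \ref{A}(2) for perfect modules is false in general, but it holds for a large class of stacks.

\begin{thmintro}[see Theorem \ref{thm:perf}]\label{C}
Let $X$ be an underived quasi-compact quasi-separated Artin $1$-stack, and let $Z$ be closed with quasi-compact complement. Suppose that $\RG(X,-)$ commutes with direct sums and that $\Perf_Z(X)$ generates $\QCoh_Z(X)$. Then $\Perf(\pZ)$ is the idempotent completion of $\Perf(\hZ)/\Perf_Z(X)$. Moreover, nonconnective $K$-theory takes the glueing square for $\Perf$ to a pullback square.
\end{thmintro}

Section \ref{sec:examples} shows that quasi-separatedness, exhaustibility and boundedness cannot be dropped from Theorem \ref{A}, and that the condition on $\RG$ cannot be dropped from Theorem \ref{C}.

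Let us compare these statements with earlier work.
\begin{enumerate}
\item For closed $Z$, glueing over the \emph{local} category \eqref{eq:punctured} is already known without finiteness hypotheses. The affine case is due to Bhatt \cite{Bh} and Lurie \cite[\S7.4]{SAG}. Mathew \cite{Ma}, extending Drinfeld \cite{Dr}, proved descent for the presheaf in \eqref{eq:punctured}; in particular the limit is computed by an atlas and agrees with that of \cite{HPV}. See also \cite{HR2,Ho}. What Theorem \ref{A} adds is the global description and the case of non-closed $Z$.
\item For closed $Z$, the equivalence $\Coh(X)/\cK\simeq\Coh(U)$ is \cite[Theorem 4]{HPV} for noetherian schemes. Its analogue for bounded coherent complexes on noetherian $1$-stacks is \cite[Proposition B.1]{HLLP}. In our setting $\Coh$ need not have a standard $t$-structure, $\QCoh$ need not be compactly generated, and the cohomological dimension can be infinite.
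\item Groechenig \cite{Gr} proves adelic descent for perfect modules on noetherian schemes, using Beilinson's cosimplicial ring. Corollary \ref{cor:adelic} has a different shape and applies to stacks.
\item For schemes, the quotient in Theorem \ref{C} is the one studied by Efimov \cite{Ef1}. A comparison in a regular setting appears in \cite{Ga}.
\end{enumerate}

All three theorems rest on the existence of global lattices (Theorem \ref{thm:lattice}). We build a lattice one homotopy degree at a time. On an atlas, each step uses a torsion module that is unique up to finitely generated error. The main point, Proposition \ref{prop:step}, is that some choice of this module descends to $X$.

\medbreak
\paragraph{\textbf{Notations and conventions.}}
Rings are simplicial commutative, tensor products and completions are derived, and indexing is homological. \emph{Truncated} means that $\pi_i=0$ for $i\gg0$. A stack is quasi-separated if all its iterated diagonals are quasi-compact, and \emph{qcqs} if it is also quasi-compact. We write $\map$ for mapping spectra and $\Map$ for mapping spaces. Objects of the heart of $\QCoh(X)$ are called \emph{sheaves}.

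For a subfunctor $Y\subset X$, the category $\Coh(Y)$ consists of the almost perfect objects of $\QCoh(Y)$ that are uniformly bounded below on $Y\times_XS$ for every affine $S\to X$. We use the following standard facts.

\begin{itemize}
\item[(F1)] For a qcqs morphism $q$ of Artin stacks, $q_*$ commutes with flat base change on truncated objects, and with filtered colimits of uniformly truncated objects. If $q$ is representable by algebraic spaces, $q_*$ commutes with all base changes and colimits \cite[Appendix A]{HLP}, \cite[\S3.4]{SAG}.
\item[(F2)] Let $Z\subset\Spec A$ be cut out by a finitely generated ideal. Restriction is an equivalence from modules supported on $Z$ to $\QCoh(\hZ)$. The map $A\to\widehat A$ induces an equivalence on local cohomology, and $\Coh(\widehat A)\simeq\Coh(\hZ)$ \cite[\S2]{HLP}, \cite[\S\S7.3, 8.3]{SAG}.
\item[(F3)] Call a module $M$ \emph{$n$-finite} if there is a map $P\to M$ with $(n+1)$-connective cofibre, where $P$ is a finite cell module with cells in degrees $\le n$. This is stable under base change and extensions. Almost perfect means $n$-finite for all $n$. If $P$ is a finite cell module and $P\to M$ has $n$-connective cofibre $C$, then $M$ is $n$-finite if and only if $\pi_nC$ is finitely generated. The Tor-amplitude of an almost perfect module is detected on residue fields \cite[\S\S2.7, 6.1]{SAG}.
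\item[(F4)] In a Verdier quotient, $\map_{\cC/\cK}(x,y)$ is the cofibre of $\colim_{k\to y}\map(x,k)\to\map(x,y)$, with $k$ ranging over $\cK$. The quotient by a tensor ideal is symmetric monoidal \cite[\S I.3]{NS}.
\end{itemize}

\section{Supports and finite type subsheaves}

This section collects the local facts about Thomason subsets that we need, and one global approximation result.

\subsection{Thomason subsets}
Let $Z\subset\Spec A$ be Thomason. The letter $f$ denotes a finite sequence in $\pi_0A$ with $V(f)\subset Z$, and $\Kos(f)$ is the derived quotient of $A$ by $f$. Put
\[ \Gamma:=\colim_{V(f)\subset Z}\RG_{V(f)}(A),\qquad L:=\cofib(\Gamma\to A). \]
Then $L$ is an idempotent algebra, and $Z$ is bounded exactly when $L$ is bounded below. A module $M$ is \emph{torsion} if $L\otimes M=0$.

The constructible topology is compact, so any closed subset of $\Spec A$ contained in $Z$ lies in some $V(f)$. For the same reason, $\Gamma$ and $L$ commute with base change, and $\hZ$ is the filtered union of the formal completions along the $V(f)$. In particular $\Gamma$ and $L$ make sense on a stack. We write $\QCoh_Z$ for the category of torsion objects.

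\begin{lem}\label{lem:affine}
Suppose that $Z\subset\Spec A$ is bounded.
\begin{enumerate}
\item There is a flat $A$-algebra $R$ such that $\Spec R$ is an fpqc cover of $U$. A module $M$ is torsion if and only if $R\otimes M=0$, hence if and only if all $\pi_iM$ are torsion.
\item Pushforward along $j\colon U\to\Spec A$ identifies $\QCoh(U)$ with $L$-modules. It takes almost perfect objects to modules that are bounded below.
\item Restriction is an equivalence from torsion modules to $\QCoh(\hZ)$.
\item An $n$-connective almost perfect torsion module $K$ is the colimit of a sequence $0=K_0\to K_1\to\cdots$ in which $K_{i+1}/K_i$ is a finite sum of modules $\Kos(f)[n+i]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use Jouanolou's device. The algebra $A[x_1,\dots,x_r]/(\sum f_ix_i-1)$ is smooth over $A$, with image the complement of $V(f)$. Let $R$ be the tensor product of all these algebras. It is flat, maps to $U$, and becomes faithfully flat over any affine scheme mapping to $U$.

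Since $\Gamma\otimes R=0$, the algebra $R$ kills torsion modules. Conversely, let $R\otimes M=0$. Each element of $\pi_iM$ has support in $Z$, hence in some $V(f)$. So $\pi_iM$ is torsion. If $M$ is bounded below, then $L\otimes M\simeq L\otimes\tau_{\ge m}M$ for all $m$, and this vanishes because $L$ is bounded below. The general case follows from $M=\colim\tau_{\ge-m}M$.

(2) We have $j_*N=\Tot N(R^{\otimes\bullet+1})$. If $N$ is truncated, this totalization commutes with $R\otimes-$, so $j^*j_*N\simeq N$. Any $j_*N$ is right orthogonal to torsion modules and is therefore an $L$-module. By (1), $j^*$ is conservative on $L$-modules. Hence $j_*N\simeq L\otimes\pi_0j_*N$ for $N$ in the heart.

Let $L$ be $(-d)$-connective. By Postnikov towers, $j_*$ lowers connectivity by at most $d$. For any $N$, the fibre of $j^*j_*N\to N$ is unchanged on replacing $N$ by $\tau_{\ge m}N$, so it vanishes. Thus $j_*$ is fully faithful, and conservativity identifies its image.

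(3) By (F2), $\QCoh(\hZ)$ is the limit of the categories of modules supported on the $V(f)$, along the functors $\RG_{V(f)}$. An inverse to restriction is $(M_f)\mapsto\colim M_f$.

(4) We have $K=\Gamma\otimes K$ and $\RG_{V(f)}(A)=\colim_m\Kos(f^m)^\vee$. So each element of $\pi_nK$ lies in the image of a map $\Kos(f)[n]\to K$. Finitely many such maps are jointly surjective on $\pi_n$. Pass to the cofibre and repeat.
\end{proof}

Note that the uniform bound in the definition of $\Coh$ is automatic for $U$, because of the cover $R$.

\begin{lem}\label{lem:K}
Let $Z\subset|X|$ be a bounded Thomason subset, and let $Y\subset X$ be the complement of another one. Let $\cK\subset\Coh(Y)$ be the subcategory of torsion objects. Then $\Coh(Y)\to\Coh(Y\cap\hZ)$ preserves $\map(M,N)$ whenever $M$ or $N$ lies in $\cK$, and the image of $\cK$ is a tensor ideal.
\end{lem}

\begin{proof}
Passing to the limit over affines mapping to $Y$, we may assume $Y=\Spec A$. By Lemma \ref{lem:affine}(3), the mapping spectrum on $\hZ$ is $\map(\Gamma\otimes M,N)$. This settles the case $M\in\cK$. If $N\in\cK$, each $\pi_iN$ is killed by an ideal $(f)$, by Lemma \ref{lem:affine}(4). Hence $\map(L\otimes M,\pi_iN)=0$, and the Postnikov tower gives $\map(L\otimes M,N)=0$.

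Now let $G$ be the torsion module corresponding to an object of $\Coh(\hZ)$. The modules $\Kos(f)\otimes G$ are almost perfect over $\Kos(f)$, hence over $A$, and they are bounded below uniformly in $f$. By Lemma \ref{lem:affine}(4), $K\otimes G$ is almost perfect for all $K\in\cK$.
\end{proof}

\subsection{Finite type subsheaves}
For $1$-stacks the next result is due to Rydh \cite{Ry}. We need it for higher stacks and include a proof. As in his argument, which builds on Raynaud--Gruson, we use smallest submodules.

\begin{prop}\label{prop:ft}
On a qcqs Artin stack, every sheaf is the union of its subsheaves of finite type.
\end{prop}

\begin{proof}
We may replace the stack $X$ by its underived truncation. Choose smooth affine atlases $p\colon T\to X$ and $(s,t)\colon S\to T\times_XT$. Given a sheaf $F$ and a finitely generated $N\subset F(T)$, we must find $F'\subset F$ of finite type with $N\subset F'(T)$.

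The map $t$ is a base change of a smooth map of noetherian affine schemes. Apply generic freeness and noetherian induction to that map, and recall that a flat module is free if it is free modulo a nilpotent ideal. We obtain $g_1,\dots,g_r\in\cO(T)$ generating the unit ideal with the following property. If $J_i=(g_1,\dots,g_{i-1})$, then $\cO(S)[1/g_i]/J_i^m$ is free over $\cO(T)[1/g_i]/J_i^m$, via $t$, for all $i$ and $m$.

Put $T_i=\coprod_{l\le i}D(g_l)$ and $X_i=p(T_i)$, so that $X_0=\emptyset$ and $X_r=X$. We prove the assertion for sheaves vanishing on $X_i$, by descending induction on $i$. The case $i=r$ is trivial. Assume it for $i$, and let $F$ vanish on $X_{i-1}$.

\emph{Step 1: a subsheaf on $X_i$.} For $T'$ affine and smooth over $X$, call $M\subset F(T')$ \emph{large} if its pullback to $T\times_XT'$ contains that of $N$. For $T'=D(g_i)$, this can be tested on the atlas $S'=S\times_{t,T}T'$. The module $F(T')$ is $J_i$-power torsion. So, for some $m$, the pullbacks of the generators of $N$ lie in $F(T')[J_i^m]\otimes\cO(S')$. By freeness this is a direct sum of copies of $F(T')[J_i^m]$.

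The finitely many nonzero coordinates of these elements generate the smallest large submodule. They still do so after any smooth base change on $T'$. On the other components of $T_i$ the sheaf $F$ vanishes. Largeness depends only on the map to $X$, so the smallest large submodule of $F(T_i)$ descends. We get $G\subset F|_{X_i}$ of finite type, containing $N$ over $p^{-1}(X_i)$.

\emph{Step 2: extension to $X$.} Let $\iota\colon X_i\to X$ be the inclusion, and let $F_1$ be the kernel of $F\to\pi_0\iota_*(F|_{X_i}/G)$. Then $F_1|_{X_i}=G$ and $N\subset F_1(T)$. Enlarge $N$ by finitely many elements of $F_1(T)$ so that it generates $F_1$ over $p^{-1}(X_i)$.

As in Gabber's descent argument (cf.\ \cite{BG}), let $F_2$ be the kernel of $F_1\to\pi_0p_*(F_1(T)/N)$. Then $F_2(T)\subset N$, and $F_1/F_2$ vanishes on $X_i$. By induction there is $F'/F_2\subset F_1/F_2$ of finite type with $N\subset F'(T)$. The module $F'(T)$ is generated by $N$ and finitely many further elements.
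\end{proof}

\section{Lattices and localization}

In this section $X$ is quasi-separated and $Z$ is a bounded Thomason subset. We treat the pairs $(X,U)$ and $(\hZ,\pZ)$ at the same time.

\subsection{Modules over a neighbourhood}

\begin{defin}
A \emph{neighbourhood} of $Z$ is a presheaf $B$ of $\cO$-algebras on affine schemes over $X$ such that $\Gamma\to\Gamma\otimes B$ is an equivalence.
\end{defin}

Our two examples are $B=\cO$ and, for closed $Z$, the completion $B=\widehat\cO$. No flatness or descent is required of $B$. For $Y\to X$, put
\[ \Mod_B(Y):=\lim_{S\to Y}\Mod(B(S)),\qquad \Coh(B^\circ):=\lim_{S\to X}\Coh(\Spec B(S)\smallsetminus Z), \]
with $S$ affine. An object $F\in\Mod_B(X)$ is $n$-finite, almost perfect or perfect if every $F(S)$ is. The last two conditions define $\Coh(B)$ and $\Perf(B)$. By Lemma \ref{lem:affine}(2), $\Coh(B^\circ)$ is a full subcategory of $\Mod_B(X)$, and the restriction $\Coh(B)\to\Coh(B^\circ)$ is $L\otimes-$.

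For a torsion $\cO(S)$-module $M$, the map $M\to M\otimes B(S)$ is an equivalence. Thus restriction of scalars identifies torsion $B(S)$-modules with torsion $\cO(S)$-modules, and the torsion objects of $\Mod_B(Y)$ form $\QCoh_Z(Y)$. A discrete torsion module has the same submodules over both rings, so finite generation has the same meaning over both.

\begin{defin}
An object $F\in\Mod_B(X)$ is \emph{admissible} if each $F(S)$ is bounded below and $L\otimes F\in\Coh(B^\circ)$. A \emph{lattice} in $F$ is a map $G\to F$ with $G$ almost perfect and with torsion cofibre.
\end{defin}

Every object of $\Coh(B^\circ)$ is admissible, by Lemma \ref{lem:affine}(2).

Let $F$ be admissible, with $F(S)$ being $(n-1)$-finite. Choose $P\to F(S)$ with $n$-connective cofibre $C$, where $P$ is a finite cell module with cells in degrees $\le n-1$. Let $r$ be the number of $(n-1)$-cells. Put $H=\pi_nC$, and let $\partial$ be the composite $H\to\pi_{n-1}P\to\pi_0B(S)^r$. These data can be pulled back along any $S'\to S$.

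\begin{lem}\label{lem:local}
In this situation:
\begin{enumerate}
\item For a discrete $B(S)$-module $M$ there is a natural isomorphism
\[ \pi_0\map(F(S),M[n])\cong\Hom(H,M)/\{\varphi\partial\mid\varphi\colon\pi_0B(S)^r\to M\}. \]
\item If $H_0\subset H$ is finitely generated, the resulting map $F(S)\to(H/H_0)[n]$ has $n$-finite fibre. For large enough $H_0$, the quotient $N=H/H_0$ is torsion.
\item If $N$ is torsion, $S'\to S$ is flat and $F(S')$ is $n$-finite, then $N\otimes\cO(S')$ is finitely generated.
\end{enumerate}
Consequently, an admissible object is $n$-finite as soon as it is so on an atlas.
\end{lem}

\begin{proof}
(1) Apply $\map(-,M[n])$ to $P\to F(S)\to C$. We have $\pi_0\map(P,M[n])=0$ and $\pi_0\map(C,M[n])=\Hom(H,M)$. Moreover every map $P\to M[n-1]$ factors through the top cells.

(2) The fibre is an extension of $\fib(C\to N[n])$ by $P$. The former is $n$-connective with $\pi_n=H_0$, so (F3) applies. With $R$ as in Lemma \ref{lem:affine}, the module $C\otimes R$ is almost perfect over $B(S)\otimes R$. So finitely many elements of $H$ generate $H\otimes R$.

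(3) The module $N\otimes\cO(S')=N\otimes_{B(S)}B(S')$ is a quotient of $\pi_n(C\otimes_{B(S)}B(S'))$, which is finitely generated by (F3).

If $S'\to S$ is faithfully flat in (3), then $N$, and hence $H$, is finitely generated. So $F(S)$ is $n$-finite. Since $F(S)$ is bounded below, induction on $n$ shows that $n$-finiteness descends from $S'$ to $S$. Finally, every affine $S\to X$ lifts to a given atlas after an \'etale cover.
\end{proof}

We write $\map_Y(F,M)$ for maps in $\Mod_B(Y)$.

\begin{lem}\label{lem:maps}
Let $F\in\Mod_B(X)$.
\begin{enumerate}
\item For torsion $M$, the functor $Y\mapsto\map_Y(F,M)$ satisfies smooth descent.
\item Let $q\colon Y\to X$ be a qcqs morphism of Artin stacks and $N\in\QCoh_Z(Y)$. Suppose that $N$ is truncated or that $q$ is representable by algebraic spaces. Then $q_*N$ is torsion, and the counit induces $\map_X(F,q_*N)\simeq\map_Y(F,N)$.
\item Let $X$ be qcqs and $F$ be $(n-1)$-finite. Let $M_\alpha\in\QCoh_Z(X)$ be a filtered system of $(n-1)$-truncated objects with colimit $0$. Then $\colim\pi_0\map_X(F,M_\alpha)=0$.
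\end{enumerate}
\end{lem}

\begin{proof}
For a map of affines $S'\to S$ we have
\[ \map_{B(S')}(F(S'),M(S'))=\map_{B(S)}(F(S),M(S')). \]
So (1) follows from descent for $M$.

In (2), flat base change to $R$ shows that $q_*N$ is torsion. By (1) we may compare the two sides on an affine $S$ smooth over $X$. By (F1) and the displayed formula, both equal $\map_{B(S)}(F(S),\RG(Y\times_XS,N))$.

For (3), we show that $\colim\Map_Y(F,M_\alpha)$ is contractible for each qcqs $Y$ smooth over $X$. For affine $Y$, take $P\to F(Y)\to C$ as above. The space $\Map(C,M_\alpha(Y))$ is contractible. So the homotopy groups of $\Map_Y(F,M_\alpha)$ inject into those of $\Map(P,M_\alpha(Y))$, whose colimit vanishes.

The spaces $\Map_Y(F,M_\alpha)$ are truncated uniformly in $Y$ and $\alpha$, because $F$ is bounded below on an atlas. Filtered colimits commute with totalizations of uniformly truncated spaces. The general case thus follows by induction on the geometric level of $Y$, using the \v Cech nerve of an affine atlas.
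\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $X$ be qcqs, and let $F$ be admissible and $(n-1)$-finite. Let $W\subset X$ be a quasi-compact open, possibly empty, over which $F$ is almost perfect. Then there are a torsion sheaf $Q$ vanishing on $W$ and a map $F\to Q[n]$ with $n$-finite fibre.
\end{prop}

\begin{proof}
Fix a smooth affine atlas $p\colon T\to X$, and choose $H$ and $\partial$ for $F(T)$. The quotients $N=H/H_0$, with $H_0$ finitely generated, form a filtered system with colimit $0$. By Lemma \ref{lem:local}(2) and (3), $N$ is torsion and vanishes over $W$ once $H_0$ is large enough. We consider only such $N$, and write $a_N\colon F(T)\to N[n]$ for the associated map. By Lemma \ref{lem:local}, it suffices to find a map $F\to Q[n]$ on $X$ that restricts to some $a_N$ on $T$.

\emph{Step 1: a global map to a sheaf.} By Lemma \ref{lem:maps}(2), $a_N$ corresponds to a map $F\to(p_*N)[n]$. The objects $(\tau_{\le-1}p_*N)[n]$ are $(n-1)$-truncated and have colimit $0$. By Lemma \ref{lem:maps}(3), after enlarging $H_0$, this map lifts to
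\[ u\colon F\to E[n],\qquad E:=\pi_0p_*N. \]
We now fix $H_0$. The counit $\varepsilon\colon E(T)\to N$ satisfies $\varepsilon\circ u(T)\simeq a_N$. It is surjective: it is the restriction of $\pi_0\RG(T\times_XT,\mathrm{pr}_2^*N)$ to the diagonal, and $\mathrm{pr}_2^*$ gives an additive section.

By Lemma \ref{lem:local}(1), $u(T)$ is represented by some $\sigma\colon H\to E(T)$, and $\varepsilon\sigma$ differs from the projection $H\to N$ by some $\varphi\partial$. Lift $\varphi$ through $\varepsilon$ and correct $\sigma$ accordingly. Then $\varepsilon\sigma$ \emph{is} the projection. Put $I=\sigma(H)$.

\emph{Step 2: $I$ descends up to finitely generated error.} Let $(s,t)\colon S\to T\times_XT$ be a smooth affine atlas. Consider the submodules $s^*I$ and $t^*I$ of $E(S)$. The composite
\[ F(S)\xrightarrow{\,u(S)\,}E(S)[n]\longrightarrow(E(S)/s^*I)[n] \]
is zero, since $s^*\sigma$ represents $u(S)$. Now apply Lemma \ref{lem:local}(1) to the data pulled back along $t$. It shows that $t^*\sigma$, taken modulo $s^*I$, factors through a finite free module. Hence $t^*I$ is contained in the sum of $s^*I$ and a finitely generated submodule. The same holds with $s$ and $t$ exchanged.

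By Proposition \ref{prop:ft}, there is $E_0\subset E$ of finite type with $s^*I+E_0(S)=t^*I+E_0(S)$. So $I+E_0(T)$ descends to a subsheaf $E_1\subset E$, and
\begin{equation}\label{eq:E1}
I\subset E_1(T),\qquad E_1(T)/I\text{ is finitely generated.}
\end{equation}

\emph{Step 3: lifting $u$ to $E_1$.} For a torsion sheaf $M$, the object $D(M)=\fib(M\to p_*p^*M)$ is $(-1)$-truncated. The functor $D$ commutes with filtered colimits of sheaves. The composite $v\colon F\to(E/E_1)[n]$ vanishes on $T$, so it lifts to $D(E/E_1)[n]$ by Lemma \ref{lem:maps}(2).

As $E'$ runs over the finite type subsheaves of $E$, the sheaves $E/(E_1+E')$ have colimit $0$. By Lemma \ref{lem:maps}(3), $v$ becomes zero after replacing $E_1$ by some $E_1+E'$. This preserves \eqref{eq:E1}. Thus $u$ lifts to $u_1\colon F\to E_1[n]$.

\emph{Step 4: removing the error.} Let $\varepsilon_1\colon E_1(T)\to N$ be the restriction of $\varepsilon$. It is already surjective on $I$, and $I\cap\ker\varepsilon_1=\sigma(H_0)$. So there is an exact sequence
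\[ 0\to\sigma(H_0)\to\ker\varepsilon_1\to E_1(T)/I\to0, \]
and $\ker\varepsilon_1$ is finitely generated. Choose $E_2\subset E_1$ of finite type with $\ker\varepsilon_1\subset E_2(T)$, and put $Q=E_1/E_2$. Then $\varepsilon_1$ identifies $Q(T)$ with $N'=N/\varepsilon_1(E_2(T))$, which is a quotient of $H$ by a finitely generated submodule. The composite $F\to E_1[n]\to Q[n]$ restricts to $a_{N'}$ on $T$.
\end{proof}

\subsection{Localization}

\begin{thm}\label{thm:lattice}
If $X$ is exhaustible, every admissible $F\in\Mod_B(X)$ has a lattice.
\end{thm}

\begin{proof}
\emph{Step 1: the quasi-compact case.} We prove more: the lattice can be chosen to be an equivalence over any quasi-compact open $W$ on which $F$ is almost perfect.

By Lemma \ref{lem:local}, $F$ is $(n-1)$-finite for some $n$. Starting from $F_{n-1}=F$, Proposition \ref{prop:step} gives admissible $m$-finite objects $F_m=\fib(F_{m-1}\to Q_m[m])$ for $m\ge n$. Put $G(S)=\lim_mF_m(S)$. The fibre of $F_{m+1}(S)\to F_m(S)$ is $m$-connective. So the homotopy groups of the tower stabilize, and the fibre of $G(S)\to F_m(S)$ is $m$-connective too.

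It follows that $G$ commutes with base change and is $(m-1)$-finite for every $m$. Each homotopy group of $\cofib(G\to F)$ agrees with that of $\cofib(F_m\to F)$ for large $m$. Hence this cofibre is torsion and vanishes on $W$.

\emph{Step 2: extension of lattices.} For an open $Y\subset X$, let $\Lat(Y)$ be the space of lattices in $F|_Y$. Equivalently, it is the space of maps $F|_Y\to C$ with $C\in\QCoh_Z(Y)$ and with almost perfect fibre. By Lemmas \ref{lem:maps}(1) and \ref{lem:local}, $\Lat$ is a Zariski sheaf.

Let $\iota\colon W\to V$ be an inclusion of quasi-compact opens, and let $F|_W\to C$ be a point of $\Lat(W)$. Lemma \ref{lem:maps}(2) gives a map $F|_V\to\iota_*C$. Its fibre is admissible, and restricts to the given lattice over $W$. Applying Step 1 to this fibre shows that $\Lat(V)\to\Lat(W)$ is surjective on $\pi_0$.

\emph{Step 3: the general case.} Take a cover $(V_i)$ as in the definition of exhaustibility, and put $W_i=\bigcup_{j<i}V_j$. The map $\Lat(W_{i+1})\to\Lat(W_i)$ is a base change of $\Lat(V_i)\to\Lat(V_i\cap W_i)$, so it is surjective on $\pi_0$. At a limit ordinal, $\Lat(W_i)=\lim_{j<i}\Lat(W_j)$. Transfinite induction gives a point of $\Lat(X)$.
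\end{proof}

\begin{cor}\label{cor:verdier}
Let $X$ be exhaustible, and let $\cK_B\subset\Coh(B)$ be the subcategory of torsion objects.
\begin{enumerate}
\item Any map from an object of $\Coh(B)$ to an admissible torsion object factors through $\cK_B$.
\item The functor $\Coh(B)/\cK_B\to\Coh(B^\circ)$ is an equivalence.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Given $G\to C$, choose a lattice $G_1$ in its fibre. The map factors through $\cofib(G_1\to G)\in\cK_B$.

(2) The functor is exact, so it is enough to work with homotopy categories. It is essentially surjective by Theorem \ref{thm:lattice}. Let $G,G'\in\Coh(B)$. Given $G\to L\otimes G'$, choose a lattice $G_1$ in the admissible object $G\times_{L\otimes G'}G'$. The roof $G\leftarrow G_1\to G'$ lifts the given map, so the functor is full. A map $G\to G'$ killed by $L$ factors through $\Gamma\otimes G'$, hence through $\cK_B$ by (1). So the functor is faithful.
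\end{proof}

\section{Global description of sheaves on the punctured neighbourhood}

In this section $Z$ is closed and $U\to X$ is quasi-compact.

\subsection{Almost perfect modules}

\begin{thm}\label{thm:global}
Let $X$ be quasi-separated and exhaustible, and let $\cK$ be the kernel of $\Coh(X)\to\Coh(U)$. Then $\Coh(\hZ)/\cK\simeq\Coh(\pZ)$.
\end{thm}

\begin{proof}
Take $B=\widehat\cO$. Then $\Coh(B)=\Coh(\hZ)$ by (F2), and $\Coh(B^\circ)=\Coh(\pZ)$ by definition. By Corollary \ref{cor:verdier} it remains to check that $\cK_B=\cK$. Clearly $\cK\subset\cK_B$. Conversely, the modules $\Kos(f)$ are perfect over both $A$ and $\widehat A$, and finite generation of torsion modules is the same over both. So the proof of Lemma \ref{lem:affine}(4) applies to an almost perfect torsion $\widehat A$-module. The resulting filtration shows that it is almost perfect over $A$.
\end{proof}

\begin{rem}
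If $X$ is defined over $k$, the hypotheses pass to $X\times_kS$ for every affine $S$. Thus the stack $S\mapsto\Coh(\widehat{Z_S}\smallsetminus Z_S)$ of \cite{HPV} is an objectwise Verdier quotient.
\end{rem}

\subsection{Perfect modules}
The next proof combines lattices with two known devices. One is Thomason's use of $F\oplus F[1]$ \cite{TT}. The other is the use of Calkin quotients and trace-class maps, as in the work of Drinfeld and Efimov \cite{Dr,Ef2}.

\begin{thm}\label{thm:perf}
Let $X$ be an underived qcqs Artin $1$-stack. Suppose that $\RG(X,-)$ commutes with direct sums, and that $\cP=\Perf_Z(X)$ generates $\cT=\QCoh_Z(X)$. For $B=\cO$ or $\widehat\cO$, the functor $\Perf(B)/\cP\to\Perf(B^\circ)$ is fully faithful, and its image contains $F\oplus F[1]$ for every $F$.
\end{thm}

\begin{proof}
The hypotheses give $\cT=\mathrm{Ind}(\cP)$. For $P\in\Perf(B)$, the functor $\map(P,-)=\RG(X,P^\vee\otimes-)$ commutes with colimits on $\cT$. Hence $\colim_{k\to P'}\map(P,k)=\map(P,\Gamma\otimes P')$, where $k$ ranges over $\cP$. Full faithfulness follows from (F4).

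Now fix $F\in\Perf(B^\circ)$, with dual $F^\vee$.

\emph{Step 1: a pairing with values in $B$.} Choose lattices $G\to F$ and $G'\to F^\vee$. Evaluation gives a map $G'\otimes G\to L\otimes B\to\Gamma[1]$. By Corollary \ref{cor:verdier}(1), it factors through some $K\in\cK$. Since $X$ is underived, $\Gamma[1]$ is $1$-truncated. So the map factors through the bounded object $K'=\tau_{\le1}K$.

On an affine atlas $p\colon T\to X$, the homotopy groups of $K'$ are killed by an ideal $(f)$ with $V(f)\subset Z$. Let $\cI$ be the kernel of $\cO_X\to\pi_0p_*(\cO(T)/(f))$, where the quotient is underived. Then $\cO_X/\cI$ is torsion, and each $\pi_iK'$ is a module over it. The maps $\cI\otimes\pi_iK'\to\pi_iK'$ are therefore null. By d\'evissage, $\cI^{\otimes m}\otimes K'\to K'$ is null for some $m$.

Put $G_1=\cI^{\otimes m}\otimes G$. Then $G_1\to F$ has torsion cofibre $C_1$, and evaluation lifts to $\beta\colon G'\otimes G_1\to B$.

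\emph{Step 2: corepresentability.} For an exact functor $h$ from $\cT$ to spectra, put
\[ \bar h(M)=\cofib\Big(\colim_{k\to M,\ k\in\cP}h(k)\to h(M)\Big). \]
This is a functor on $\cT/\cP$. It vanishes exactly when $h$ commutes with colimits. For $N\in\Mod_B(X)$ let $h_N=\map(N,-)|_{\cT}$. By (F4), $\bar h_N$ computes maps out of $N$ in $\Mod_B(X)/\cP$.

The coevaluation $B\to F\otimes F^\vee\simeq F\otimes G'$ and the pairing $\beta$ give natural maps
\[ \map(F,M)\to\map(B,M\otimes G')\to\map(G_1,M). \]
Their composite is precomposition with $G_1\to F\otimes G'\otimes G_1\to F$. This is the given map $G_1\to F$: it suffices to check after tensoring with $L$, where it is a triangle identity.

The middle functor $\RG(X,-\otimes G')$ commutes with colimits on $\cT$. So $\bar h_F\to\bar h_{G_1}$ is null, and $\bar h_F$ is a direct summand of $\bar h_{C_1}$. The projector onto the other summand comes from an endomorphism of $C_1$ in $\cT/\cP$. Its cofibre $C$ corepresents $\bar h_{F\oplus F[1]}$. After modifying $C$ by an object of $\cP$, the universal element is a map $F\oplus F[1]\to C$ in $\Mod_B(X)$. Its fibre $N$ satisfies $L\otimes N\simeq F\oplus F[1]$ and $\bar h_N=0$.

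\emph{Step 3: $N$ is perfect.} Let $q\colon S\to X$ have affine source. For torsion $M$ on $S$, Lemma \ref{lem:maps}(2) gives $\map(N(S),M)=h_N(q_*M)$. This commutes with colimits in $M$. The functor $\map(N(S),-)$ also commutes with colimits of $L$-modules, because $N(S)$ is perfect on the quasi-affine scheme $\Spec B(S)\smallsetminus Z$. By the sequence $\Gamma\otimes M\to M\to L\otimes M$, the module $N(S)$ is compact, hence perfect.
\end{proof}

This proves Theorem \ref{C}. Indeed, $\Perf(X)\to\Perf(U)$ and $\Perf(\hZ)\to\Perf(\pZ)$ are, up to idempotent completion, quotients by the same category $\cP$. So every localizing invariant takes the square they form to a pullback.

\section{Formal glueing and flag decomposition}

From now on $X$ is quasi-separated and exhaustible, and $Z$ is any bounded Thomason subset.

\subsection{Formal glueing}
The following formal lemma is a variant of the arguments in \cite[\S5]{Bh} and \cite[\S5]{HR1}.

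\begin{lem}\label{lem:square}
Let $\phi\colon\cC\to\cD$ be an exact functor and $\cK\subset\cC$ an idempotent complete stable subcategory. Suppose that $\phi$ preserves $\map(x,y)$ whenever $x$ or $y$ lies in $\cK$. Then $\cC\simeq(\cC/\cK)\times_{\cD/\cK}\cD$, and this square is also a pushout of stable $\infty$-categories.
\end{lem}

\begin{proof}
The pushout property follows from the universal property of quotients. By (F4), the maps
\[ \map_\cC(x,y)\to\map_{\cC/\cK}(x,y)\quad\text{and}\quad\map_\cD(\phi x,\phi y)\to\map_{\cD/\cK}(\phi x,\phi y) \]
have the same fibre. So $\cC$ embeds fully faithfully in the fibre product.

Let $(c,d,\alpha)$ be an object of the fibre product. Since $\cK$ is idempotent complete, it is thick in $\cD$. Hence the equivalence $\alpha$ is represented by a roof $\phi c\leftarrow d'\to d$ whose two cofibres lie in $\cK$. Write $d'=\fib(\phi c\to\phi k)$. This map comes from a map $c\to k$, so $d'=\phi c'$ with $c'=\fib(c\to k)$. Likewise $d=\cofib(\phi k'\to\phi c')$ for a map $k'\to c'$ with $k'\in\cK$. Then $\cofib(k'\to c')$ is sent to $(c,d,\alpha)$.
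\end{proof}

\begin{thm}\label{thm:glue}
Let $Z'\subset Z$ be bounded Thomason subsets, with complements $Y\supset U$. Let $\cK$ be the kernel of $\Coh(Y)\to\Coh(U)$, and put $\cQ=\Coh(Y\cap\hZ)/\cK$. Then $\Coh(Y)/\cK\simeq\Coh(U)$, and
\[ \Coh(Y)\simeq\Coh(U)\times_{\cQ}\Coh(Y\cap\hZ) \]
as symmetric monoidal $\infty$-categories. The square is also a pushout of stable $\infty$-categories.
\end{thm}

\begin{proof}
By Corollary \ref{cor:verdier} for $B=\cO$, both $\Coh(Y)$ and $\Coh(U)$ are Verdier quotients of $\Coh(X)$, with nested kernels. This gives the first assertion. The rest follows from Lemmas \ref{lem:K} and \ref{lem:square}, together with (F4) for the monoidal structures.
\end{proof}

Taking $Z'=\emptyset$ completes the proof of Theorem \ref{A}. Let $\Perf^{[a,b]}$ denote perfect modules of Tor-amplitude in $[a,b]$.

\begin{cor}\label{cor:amplitude}
We have $\Perf^{[a,b]}(Y)\simeq\Perf^{[a,b]}(U)\times_{\cQ}\Perf^{[a,b]}(Y\cap\hZ)$.
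\end{cor}

\begin{proof}
Every field-valued point of $Y$ lies in $U$ or in $\hZ$. Apply (F3).
\end{proof}

Suppose that $X$ is defined over a field $k$, and let $G$ be an affine algebraic $k$-group. Let $\mathrm{Fun}_G(\cQ)$ be the space of symmetric monoidal functors $\mathrm{Rep}(G)\to\cQ$, under $\mathrm{Vect}_k$, that take short exact sequences to cofibre sequences.

\begin{cor}\label{cor:bun}
If $X$ is underived and locally noetherian, then
\[ \Bun_G(Y)\simeq\Bun_G(U)\times_{\mathrm{Fun}_G(\cQ)}\Bun_G(Y\cap\hZ). \]
\end{cor}

\begin{proof}
On a noetherian chart, $\hZ$ is a filtered colimit of underived closed subschemes. By Lemma \ref{lem:affine}(1), each of $Y$, $U$ and $Y\cap\hZ$ is therefore a colimit of underived affine schemes in fpqc sheaves. On each of them, $G$-bundles are the exact $k$-linear tensor functors from $\mathrm{Rep}(G)$ to vector bundles \cite[Theorem 3.2]{DM}. Now map $\mathrm{Rep}(G)$ into the pullback of Theorem \ref{thm:glue}. Exactness can be tested on the two factors. So can the property of being a vector bundle, by Corollary \ref{cor:amplitude}.
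\end{proof}

\subsection{Decomposition along a flag}
Let $|X|=Z_0\supset\dots\supset Z_{n+1}=\emptyset$ be bounded Thomason subsets, with complements $U_i$. Put $\fV_i=U_{i+1}\cap\hZ_i$. Let $\cQ_i$ be the quotient of $\Coh(\fV_i)$ by the kernel of $\Coh(U_{i+1})\to\Coh(U_i)$.

\begin{cor}\label{cor:flag}
There is a symmetric monoidal equivalence
\[ \Coh(X)\simeq\Big(\cdots\big(\Coh(\fV_0)\times_{\cQ_1}\Coh(\fV_1)\big)\times_{\cQ_2}\cdots\Big)\times_{\cQ_n}\Coh(\fV_n). \]
If the $Z_i$ are closed, $\cQ_i$ is the category \eqref{eq:punctured} for the closed subset $Z_i\cap U_{i+1}$ of $U_{i+1}$.
\end{cor}

\begin{proof}
We have $U_1=\fV_0$ and $U_{n+1}=X$. Apply Theorem \ref{thm:glue} to $Z_{i+1}\subset Z_i$ for $i=1,\dots,n$. The last assertion is Theorem \ref{thm:global} for $U_{i+1}$.
\end{proof}

Our brackets start at the open stratum, whereas those of \cite[Theorem 2]{HPV} start at the closed one. With our order, each glueing category is a single Verdier quotient.

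For $x\in|X|$, let $\widehat X_x$ be the subfunctor of maps with image in $\{x\}$. For a noetherian scheme this is $\operatorname{Spf}\widehat\cO_{X,x}$.

\begin{cor}\label{cor:adelic}
Let $X$ be a quasi-separated Artin $1$-stack of finite type over a field. Let $Z_i$ be the set of points whose closure has codimension $\ge i$ in $|X|$. Then Corollary \ref{cor:flag} applies, and $\Coh(\fV_i)$ is the category of uniformly bounded below families in $\prod_{\operatorname{codim}x=i}\Coh(\widehat X_x)$.
\end{cor}

\begin{proof}
The space $|X|$ is sober, noetherian and of finite dimension. Each $Z_i$ is stable under specialization, hence Thomason. It is bounded by Grothendieck's vanishing theorem on an atlas.

Let $S\to\fV_i$ have affine source. The preimage of a point $x$ of codimension $i$ equals the preimage of its closure, so it is closed and constructible. These preimages partition $S$. By compactness only finitely many are nonempty, and they are open. Hence $\fV_i=\coprod_x\widehat X_x$.
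\end{proof}

\section{Necessity of the hypotheses}\label{sec:examples}

In the first two examples, $\Coh(X)\to\Coh(U)$ is not essentially surjective. So there is no glueing formula over \emph{any} Verdier quotient of $\Coh(\hZ)$. We work over a field $k$.

\begin{ex}[Quasi-separatedness and exhaustibility]
Let $Y$ have an \'etale cover by profinite sets $S_i$, viewed as affine $k$-schemes. Let $\nu$ be a $\mathbb Z$-valued cocycle for this cover. Put $X=Y\times\Spec k[t]$ and $Z=\{t=0\}$. Let $M$ be the line bundle on $U$ with transition functions $t^\nu$.

Suppose that $M|_{\pZ}$ comes from some $G\in\Coh(\hZ)$, as it does if $M$ extends to $X$. The image of $\pi_0G$ in $\cO(S_i)(\!(t)\!)$ is finitely generated over $\cO(S_i)[\![t]\!]$ and contains a power of $t$. Its least $t$-adic order at a point is therefore a locally constant function on $S_i$. These functions trivialize $\nu$. So both parts of Theorem \ref{A} fail if $\nu$ is not a coboundary.

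One such $Y$ is $\mathrm B\mathbb Z$, which is quasi-compact but not quasi-separated. For a separated scheme (cf.\ \cite{Wi}), let $D$ be an uncountable discrete set and put
\[ Y=(\mathbb N^+\times D^+)\smallsetminus\{(\infty,\infty)\}, \]
where ${}^+$ denotes one-point compactification. Cover $Y$ by $\mathbb N\times D^+$ and $\mathbb N^+\times D$. If $\nu\colon\mathbb N\times D\to\mathbb Z$ is a coboundary, then $\nu(-,b)-\nu(-,b')$ is eventually constant for all $b,b'$ outside a countable set. This fails for $\nu(a,b)=a\,e(b)$, where $e\colon D\to\{0,1\}$ has two uncountable fibres.
\end{ex}

\begin{ex}[Boundedness]
Let $X=\prod_{i\ge2}\mathbb A^i=\Spec A$ and $U=\prod_{i\ge2}(\mathbb A^i\smallsetminus0)$. The complement of $U$ is Thomason. We have $\mathrm H^0(U,\cO)=A$, by passing to the colimit over finite products. Choose nonzero classes $c_i\in\mathrm H^{i-1}(\mathbb A^i\smallsetminus0,\cO)$. They define an almost perfect module
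\[ M=\fib\Big(\cO_U\to\prod_i\cO_U[i-1]\simeq\bigoplus_i\cO_U[i-1]\Big), \]
and $\pi_0M\to\cO_U$ is surjective.

Fix $u\in U(k)$. If $M$ came from an $A$-module, it would have a global section whose image $a\in A$ satisfies $a(u)\ne0$. Then $ac_i=0$ on $U$ for all $i$. But $a$ involves only finitely many variables. For large $i$, it is a nonzero constant on the slice $\mathbb A^i\smallsetminus0$ through $u$. This contradicts $c_i\neq0$.
\end{ex}

\begin{ex}[Perfect modules]
Let $k$ have characteristic $2$, and let $C_2$ be the group of order two. Put $X=\Spec k[t,x]/(x^2)\times\mathrm BC_2$ and $Z=\{t=0\}$. The perfect module $k[C_2]\otimes\Kos(t)$ generates $\QCoh_Z(X)$. Let $M$ be the line bundle on $\pZ$ on which the generator of $C_2$ acts by $1+x/t$. We claim that $M$ is not a summand of the restriction of any $P\in\Perf(\hZ)$.

Put $\Lambda=k[\![t]\!]$, and let $P_0$ be the derived reduction of $P$ modulo $x$. The sequence $P_0\to P\to P_0$ defines a class $\kappa(P)\in\mathrm{Ext}^1_{\Lambda[C_2]}(P_0,P_0)$, natural in $P$. The algebra $\mathrm{Ext}^*_{\Lambda[C_2]}(P_0,P_0)$ is finite over $\mathrm H^*(C_2,\Lambda)=\Lambda[y]$ by \cite{Ev}. So $\kappa(P)$ satisfies a monic equation over $\Lambda[y]$. After inverting $t$, the class of any summand satisfies the same equation. But $\kappa(M)=y/t\in k(\!(t)\!)[y]$ is not integral over $\Lambda[y]$.
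\end{ex}

Thus the obstruction for stacks anticipated in \cite{HPV} does occur for perfect modules, although it does not for almost perfect ones. We have not determined whether Theorem \ref{C} extends to all derived or higher stacks satisfying its two cohomological hypotheses.

\end{document}
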